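# Finite-Dimensional Reductions of the General R-Operator in Arbitrary Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write the $\mathrm{SL}(N,\mathbb C)$-invariant solution of the Yang–Baxter equation on two principal series as a single matrix integral. From it we obtain a closed formula for the restriction to every irreducible finite-dimensional representation. For $U_q(\mathfrak{gl}_N)$ we express the general R-operator through the coproduct of one central element and carry out the same reduction. In both cases the reduced operators agree with fusion, and their partial transposes are diagonalized explicitly. Outside an explicit finite set of spectral parameters they are the only solutions of the RLL relation. The finite-dimensional formulas and their uniqueness extend to the modular double of any rank.

## 1 Introduction

The Yang–Baxter equation (YBE)
$$
R_{12}(u-v)R_{13}(u)R_{23}(v)=R_{23}(v)R_{13}(u)R_{12}(u-v)
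$$
has matrix solutions, usually built by fusion [9, 10], and integral operator solutions acting on two principal series. Chicherin, Derkachov and Spiridonov [1] showed that in rank one the second kind contains the first. They restricted the general R-operators of $\mathrm{SL}(2,\mathbb C)$, of $\mathfrak{sl}_2$ Verma modules and of Faddeev's modular double to finite-dimensional subspaces. The resulting compact formulas agree with fusion.

These formulas were later factorized [3] and extended to the elliptic [2], hyperbolic [4] and lens hyperbolic [5] modular doubles. All this work concerns rank one, where the R-operator has four factors and the star-triangle relation suffices for the calculation.

In higher rank, Derkachov and Manashov constructed the general R-operator for $\mathrm{SL}(N,\mathbb C)$ as a product of $N^2$ elementary intertwiners [6]. They also constructed its analogue for Verma modules, and observed that it becomes block triangular when a finite-dimensional submodule appears [7]. A $q$-deformation for $N=3$ is given in [8]. Closed formulas for finite-dimensional R-matrices are known for special families, such as symmetric powers [11] and rectangular diagrams [12]. To our knowledge, no higher-rank analogue of the reduction formulas of [1] has been found for general diagrams.

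We obtain such formulas for all $N$ and all diagrams. Our starting point is that the operator of [6] equals, up to an explicit scalar,
$$
\int dX\,e^{\operatorname{tr}X-\operatorname{tr}\bar X}\,[\det X]^{-u-N}\,\pi_1(X)\otimes\pi_2(X^{-1}),
$$
where $X$ runs over complex $N\times N$ matrices (Theorem 1). If $\pi_1$ is polynomial, the integral turns into a differential operator. This gives the main result, the reduction formula (2.11) of Theorem 2. For $N=2$ it is the formula of [1].

The integral also suggests transposing the second space, after which the R-operator becomes a function of Casimir operators. This leads to three further results:

- a spectral decomposition valid for arbitrary pairs of diagrams (Theorem 3);
- the formula (3.4) for the general R-operator of $U_q(\mathfrak{gl}_N)$, and its reduction (Theorem 5);
- a classification of the solutions with one finite-dimensional space (Theorems 4, 6 and 7).

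One part of [1] is not fully generalized. For $N>2$ we do not construct an integral operator on two continuous series of the modular double. We find the finite-dimensional solutions and prove that, for generic spectral parameters, any such operator which preserves the finite-dimensional subspace must restrict to them.

Several ingredients are borrowed. The equality between our differential operator and the fused product is a form of the higher Capelli identities of Okounkov and Nazarov [13]; see [14] for $q$-analogues. Deriving Yangian intertwiners from those of a larger linear group is an idea of Khoroshkin and Nazarov [15]. Computing intertwiners after a Fourier transform is the method of local coefficients [18]. Gamma functions of shifted weights were used to solve RLL relations in [12].

The paper has two parts. Section 2 treats $\mathrm{SL}(N,\mathbb C)$: representations, the general operator, its reduction, fusion and Verma modules. Section 3 follows the same route for the quantum algebra and ends with the modular double.

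## 2 $\mathrm{SL}(N,\mathbb C)$ group

### 2.1 Principal series and intertwining operators

We work with $\mathrm{GL}(N,\mathbb C)$, since twisting a representation by a power of the determinant only shifts the spectral parameter. Each exponent $\alpha$ has a partner $\bar\alpha$ with $\alpha-\bar\alpha\in\mathbb Z$, and $[t]^\alpha=t^\alpha\bar t^{\bar\alpha}$. We write $\operatorname{Re}\alpha$ for $\frac12\operatorname{Re}(\alpha+\bar\alpha)$. Analytic continuation keeps the integers $\alpha-\bar\alpha$ fixed.

Put $\psi(X)=e^{\operatorname{tr}X-\operatorname{tr}\bar X}$. Each complex variable carries the self-dual measure $dt=d^2t/\pi$, and $d^\times X=[\det X]^{-N}dX$. In the sense of analytic continuation,
$$
\int\psi(pt)[t]^{\alpha-1}dt=\gamma(\alpha)[p]^{-\alpha},\qquad
\gamma(\alpha)=\frac{\Gamma(\bar\alpha)}{\Gamma(1-\alpha)}. \tag{2.1}
$$

The principal series $\pi_a$, $a=(a_1,\dots,a_N)$, acts on smooth functions on the group by
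$$
(\pi_a(X)\Phi)(g)=\Phi(X^{-1}g),\qquad
\Phi(gh)=\Phi(g)\prod_k[h_{kk}]^{k-N-a_k}
$$
for upper triangular $h$. Such a function is determined by its values on lower unitriangular matrices $z$. If $E_{ij}$ are the holomorphic generators, the L-operator is
$$
L(u)=u+\Omega,\qquad \Omega=\sum_{i,j}e_{ij}\otimes E_{ji}.
$$

The intertwiner that exchanges $a_k$ and $a_{k+1}$ is
$$
(\mathrm I_k\Phi)(z)=\int\Phi\big(z(1+te_{k+1,k})\big)[t]^{a_k-a_{k+1}-1}dt
=\gamma(a_k-a_{k+1})\big([D_k]^{a_{k+1}-a_k}\Phi\big)(z). \tag{2.2}
$$
Here $D_k$ generates the right shift in the integrand. Its power $[D_k]^\alpha$ is a Fourier multiplier, unitary for $\operatorname{Re}\alpha=0$. We use two classical facts.

**(A)** [17] The standard intertwining integral of a permutation converges if $\operatorname{Re}(a_i-a_j)$ is large for all pairs $i<j$ that it inverts. On smooth vectors it continues meromorphically in $a$. Up to sign, it is the product of the $\mathrm I_k$ along a reduced word.

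**(B)** The Godement–Jacquet functional equation [16] says that, for invertible $Y$,
$$
\int\psi(XY)[\det X]^{-u}\pi_b(X^{-1})\,d^\times X
=\prod_{j}\gamma(1-N-u-b_j)\;[\det Y]^u\pi_b(Y). \tag{2.3}
$$
The left side is the Fourier transform of a tempered distribution. The constant comes from the Iwasawa decomposition, Fourier inversion in the off-diagonal entries, and (2.1) in the diagonal ones.

Let $\det_kg$ be the minor in the last $k$ rows and first $k$ columns of $g$. For partitions $\lambda,\bar\lambda$ with $\lambda_N=\bar\lambda_N=0$, set
$$
F_\lambda(g)=\prod_{k<N}({\det}_kg)^{\lambda_k-\lambda_{k+1}},\qquad
[F_\lambda(g)]=F_\lambda(g)F_{\bar\lambda}(\bar g).
$$
The functions $g\mapsto[F_\lambda(g^{-1}x)]$ belong to $\pi_a$ for
$$
a_k=\lambda_{N+1-k}+k-N,\qquad \bar a_k=\bar\lambda_{N+1-k}+k-N. \tag{2.4}
$$
As the matrix $x$ varies, they span the subrepresentation $V_\lambda\otimes\bar V_{\bar\lambda}$, and $\pi_a(X)$ acts on them by $x\mapsto Xx$. Every irreducible finite-dimensional representation of $\mathrm{SL}(N,\mathbb C)$ arises in this way.

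### 2.2 The general R-operator as a matrix integral

We first recall the operator of [6], with the two spaces numbered in the opposite order and a different choice of phases. On functions of $z_1,z_2$, for $1\le k<N$, put
$$
U_k(\alpha)=[D_k^{(1)}]^\alpha,\qquad
U_N(\alpha)=[(z_1^{-1}z_2)_{N1}]^\alpha,\qquad
U_{N+k}(\alpha)=[D_k^{(2)}]^\alpha .
$$
Interchange the two halves of the string
$$
\mathbf a=(a_1,\dots,a_N,\,b_1+u,\dots,b_N+u)
$$
by $N^2$ adjacent transpositions. Each time the current entries $\mathbf a_k,\mathbf a_{k+1}$ are transposed, apply $U_k(\mathbf a_{k+1}-\mathbf a_k)$. Finally apply the permutation $P$ of $z_1$ and $z_2$.

The result $\mathbb R(u)$ is unitary when $\operatorname{Re}(a_i-b_j-u)=0$ for all $i,j$, and it solves the YBE [6]. For $N=2$ it is the four-factor operator used in [1]. The points (2.4) lie off the unitary axis, so we need an analytic continuation of $\mathbb R(u)$. We obtain it from
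$$
\mathrm R(u;Y)=\int\psi(XY)[\det X]^{-u}\,\pi_a(X)\otimes\pi_b(X^{-1})\,d^\times X,\qquad
\mathrm R(u)=\mathrm R(u;1). \tag{2.5}
$$

**Convergence.** We understand (2.5) through its matrix elements between a smooth vector $\Phi$ of $\pi_a\otimes\pi_b$ and a smooth vector $\Psi$ of the contragredient representation. Put
$$
m(X)=[\det X]^{-u}\langle\Psi,\pi_a(X)\otimes\pi_b(X^{-1})\Phi\rangle .
$$
Matrix elements grow at most like a fixed power of $\|X\|+\|X^{-1}\|$. Hence, for $\operatorname{Re}u\ll0$,
$$
|m(X)|\le \mathrm{const}\cdot|\det X|^{2N}(1+\|X\|)^d,
$$
with $d$ independent of $\Phi$ and $\Psi$. Derivatives of $m$ along invariant vector fields are sums of functions of the same kind.

Let $\nabla_{ij}$ be the holomorphic derivative along $X\mapsto X(1+\epsilon e_{ji})$. Then
$$
\Big(1-\sum\nabla_{ij}\bar\nabla_{ij}\Big)\psi(XY)=(1+\|YX\|^2)\,\psi(XY).
$$
For invertible $Y$, repeated integration by parts therefore makes (2.5) absolutely convergent. The same holds with a polynomial in $X,\bar X$ inserted. So we may differentiate in $Y$ and integrate by parts freely, and (2.5) is the Fourier transform of the tempered distribution $m\,d^\times X$. The substitution $X\mapsto XY^{-1}$ gives
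$$
\mathrm R(u;Y)=[\det Y]^u\,\pi_b(Y)\,\mathrm R(u)\,\pi_a(Y^{-1}). \tag{2.6}
$$

**The RLL relation.** Let $A$ and $B$ be the matrices $\Omega$ of the first and second spaces. Let $\langle X\rangle$ be the integral $\mathrm R(u)$ with the matrix $X$ inserted. Integration by parts along left and right multiplications gives
$$
\langle X\rangle=(u-A)\mathrm R+\mathrm RB=\mathrm R(u-A)+B\mathrm R .
$$
In particular, $\mathrm R$ commutes with $A+B$. Since $A$ commutes with $X\otimes\pi_a(X)$, we also have $\langle X\rangle A=A\langle X\rangle$. Use the first expression for $\langle X\rangle$ on the left and the second on the right. This gives $\mathrm R(u+B)A=A(u+B)\mathrm R$. The two relations together are equivalent to
$$
L_1(v)L_2(v+u)\,\mathrm R(u)=\mathrm R(u)\,L_2(v+u)L_1(v)\quad\text{for all }v. \tag{2.7}
$$
The antiholomorphic relation follows in the same way.

**Comparison with $\mathbb R(u)$.** Consider the principal series of $\mathrm{GL}(2N,\mathbb C)$ with parameters $\mathbf a$. Write $f(Y;g_1,g_2)$ for the value of $f$ at
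$$
\begin{pmatrix}1&0\\Y&1\end{pmatrix}\begin{pmatrix}g_1&0\\0&g_2\end{pmatrix}.
$$
Choose a smooth compactly supported $\varphi(Y)=\int\hat\varphi(\Xi)\psi(\Xi Y)\,d\Xi$ with $\hat\varphi(1)\ne0$. Then
$$
f=\varphi(Y)[\det g_1]^{-N}[\det g_2]^{-u}\Phi(g_1,g_2),
$$
extended by zero, is a smooth vector. The intertwiner exchanging the two halves of $\mathbf a$ is
$$
(\mathrm If)(g)=\int f\left(g\begin{pmatrix}X&-1\\1&0\end{pmatrix}\right)dX,\qquad
\begin{pmatrix}X&-1\\1&0\end{pmatrix}=\begin{pmatrix}1&0\\X^{-1}&1\end{pmatrix}\begin{pmatrix}X&-1\\0&X^{-1}\end{pmatrix}.
$$
For $\operatorname{Re}u\ll0$, the substitution $T=z_2X^{-1}z_1^{-1}$ gives
$$
(\mathrm If)(Y;z_1,z_2)=\int\varphi(Y+T)[\det T]^{-u}\big(\pi_a(T)\otimes\pi_b(T^{-1})\Phi\big)(z_2,z_1)\,d^\times T .
$$
Thus the Fourier transform of $\mathrm If$ in $Y$, at invertible $\Xi$, is
$$
\hat\varphi(\Xi)\,P\,\mathrm R(u;\Xi)\Phi. \tag{2.8}
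$$

By (A), $\mathrm If$ is meromorphic in $a,b,u$. Being a smooth vector, it has polynomial growth in $Y$, with an exponent independent of $\Phi$ and locally bounded in the parameters. So near $\Xi=1$ the matrix elements of $\mathrm R(u;\Xi)$ continue meromorphically as distributions in $\Xi$ of bounded order. By (2.6), all their derivatives along right-invariant vector fields are again such matrix elements. Sobolev's lemma shows that they continue as smooth functions of $\Xi$. We may therefore set $\Xi=1$.

Now take generic unitary parameters and factor $\mathrm I$ into the operators (2.2). For $k\ne N$, the right shift $D_k$ acts on $z_1$ or $z_2$ alone. The shift $D_N$ is
$$
Y\mapsto Y+t\,z_2e_{1N}z_1^{-1},
$$
so after the Fourier transform $D_N$ is multiplication by $(z_1^{-1}\Xi z_2)_{N1}$. The arguments of the factors $\gamma$ run once through the numbers $a_i-b_j-u$. The product of the unitary factors is strongly continuous in $\Xi$, and at $\Xi=1$ it equals $P\,\mathbb R(u)$. Comparison with (2.8) proves the following.

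**Theorem 1.** *The matrix elements of the integral (2.5) continue meromorphically in $a,b,u$ and satisfy (2.7) in both sectors. For generic unitary parameters,*
$$
\mathrm R(u)=\pm\prod_{i,j=1}^N\gamma(a_i-b_j-u)\;\mathbb R(u), \tag{2.9}
$$
*where the sign depends only on the integer differences between barred and unbarred parameters.*

From now on $\mathbb R(u)$ denotes the continuation defined by (2.9).

### 2.3 Reduction to finite-dimensional representations

Fix $a$ as in (2.4), and let $\partial_Y$ be the matrix with entries $(\partial_Y)_{ij}=\partial/\partial Y_{ji}$. The integrand of (2.5) sends the generating function $[F_\lambda(z_1^{-1}x)]$ to $[F_\lambda(z_1^{-1}Xx)]$. This is a polynomial in $X,\bar X$, and
$$
[F_\lambda(z_1^{-1}Xx)]\,\psi(X)=(-1)^{|\bar\lambda|}[F_\lambda(z_1^{-1}\partial_Yx)]\,\psi(XY)\big|_{Y=1}. \tag{2.10}
$$
Take the derivatives outside the integral. What remains is (2.3). Since $a_1=1-N$, its constant cancels the factors with $i=1$ in (2.9). We arrive at the main formula.

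**Theorem 2.** *Let $N\ge2$, let $a$ be given by (2.4), and let $b$ be arbitrary. Then $\mathbb R(u)$ preserves $(V_\lambda\otimes\bar V_{\bar\lambda})\otimes\pi_b$, and*
$$
\boxed{\ \mathbb R(u)\,[F_\lambda(z_1^{-1}x)]\,\Phi(z_2)
=c\,[F_\lambda(z_1^{-1}\partial_Yx)]\,[\det Y]^u\,(\pi_b(Y)\Phi)(z_2)\Big|_{Y=1}\ } \tag{2.11}
$$
*as meromorphic functions of $u$, where*
$$
c=\pm\prod_{i=2}^N\prod_{j=1}^N\gamma(a_i-b_j-u)^{-1}.
$$

Expanding in $x$ gives a matrix whose entries are differential operators in $z_2$. If the second representation is also finite-dimensional, take $\Phi=[F_\mu(z_2^{-1}y)]$. The right side of (2.11) becomes
$$
c\,[F_\lambda(z_1^{-1}\partial_Yx)]\,[\det Y]^u\,[F_\mu(z_2^{-1}Yy)]\Big|_{Y=1}.
$$
This expression generates the R-matrix for any pair of Young diagrams.

Let us recover the rank-one formula. Take $N=2$, $\lambda=(n,0)$ and $b=(-s-1,s)$, and display only the holomorphic sector. Identify unitriangular matrices with their lower left entries. The differential operator in (2.11) is $\partial_t^n$ along the line $Y=1+t\,(1,x)^{T}(-z_1,1)$. In terms of the image $w$ of $z_2$ under $Y^{-1}$, and with $z_{12}=z_1-z_2$,
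$$
t=\frac{w-z_2}{(x-z_2)(z_1-w)},\qquad
(\det Y)^u\pi_b(Y)\Phi=\Big(\frac{z_{12}}{z_1-w}\Big)^{u+s}\Big(\frac{w-x}{z_2-x}\Big)^{u-s}\Phi(w).
$$
Cauchy's formula gives $\partial_t^nH|_{t=0}=(x-z_2)^nz_{12}\,\partial_w^n\big((z_1-w)^{n-1}H\big)|_{w=z_2}$. Hence
$$
\mathbb R\big(u+\tfrac n2\big)(z_1-x)^n\Phi
=c\,(z_2-x)^{-u+\frac n2+s}z_{12}^{u+\frac n2+s+1}\,\partial_{z_2}^n\,z_{12}^{-u+\frac n2-s-1}(z_2-x)^{u+\frac n2-s}\Phi .
$$
This is the formula of [1, Section 2.3], with the same constant up to a phase.

### 2.4 Fusion and the partial transpose

The operator (2.11) is a product of a holomorphic and an antiholomorphic factor. For any polynomial representation $V$, the holomorphic factor is
$$
R_V(u)=\pi_V(\partial_Y)\,(\det Y)^u\pi(Y)\big|_{Y=1}\ \in\ \operatorname{End}V\otimes U(\mathfrak{gl}_N)[u], \tag{2.12}
$$
where $\pi(Y)$ is understood as its Taylor series at $1$. This element is compatible with module maps in $V$, and it acts on $V\otimes M$ for every $\mathfrak{gl}_N$-module $M$. We write $R_\lambda$ when $V=V_\lambda$, and $R_n$ when $V=(\mathbb C^N)^{\otimes n}$.

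The next calculation is the Jucys–Murphy proof of the higher Capelli identities [13]. Let $\Pi=(\det Y)^u\pi(Y)$ and $\xi_n=\sum_{k<n}P_{kn}$, where subscripts label copies of $\mathbb C^N$. We have
$$
\partial_Y\Pi=\Pi\,L(u)Y^{-1},\qquad
(\partial_Y)_nY_k^{-1}=-P_{kn}Y_k^{-1}Y_n^{-1}\quad(k<n).
$$
Induction gives $(\partial_Y)_n\cdots(\partial_Y)_1\Pi=\Pi\,R_nY_1^{-1}\cdots Y_n^{-1}$, with
$$
R_n=L_n(u)R_{n-1}-R_{n-1}\xi_n. \tag{2.13}
$$
Realize $V_\lambda$ in $(\mathbb C^N)^{\otimes n}$ by a standard tableau with contents $c_1,\dots,c_n$, so that $\xi_k=c_k$ on $V_\lambda$. Then
$$
R_\lambda(u)=L_n(u-c_n)\cdots L_1(u-c_1)\big|_{V_\lambda}. \tag{2.14}
$$

Now apply the antipode $S$, $S(E_{ij})=-E_{ij}$, and put $C_V=(\mathrm{id}\otimes S)R_V$. Acting on $V\otimes M^*$, this is the transpose of $R_V$ in the second space. Recursion (2.13) becomes
$$
C_n=C_{n-1}(u-\Omega_n-\xi_n). \tag{2.15}
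$$
Here $\Omega_n+\xi_n$ is the operator $\Omega$ that couples the $n$-th copy of $\mathbb C^N$ to all the other factors.

For a dominant integral weight $\mu$, put $\ell_j=\mu_j-j+1$. The operator $\Omega$ equals $\ell_j$ on $V_{\mu+\epsilon_j}\subset\mathbb C^N\otimes V_\mu$. So each step in (2.15) contributes one linear factor, and their product depends only on the final weight.

**Theorem 3.** *The reduced operator equals the fused product (2.14). Its partial transpose $C_V(u)$ acts on the entire $V_{\mu+\nu}$-isotypic component of $V\otimes V_\mu$ by the scalar*
$$
g_\nu=\prod_{j=1}^N\prod_{k=0}^{\nu_j-1}(u-\ell_j-k). \tag{2.16}
$$

Multiplicities play no role in this formula. For example, take $N=3$ and $\lambda=\mu=(2,1,0)$. Both copies of the eight-dimensional representation in $V_\lambda\otimes V_\mu$ have eigenvalue $u(u^2-4)$.

### 2.5 Verma modules and uniqueness

We now show that the reduction does not depend on how the general operator was constructed. By the Harish-Chandra isomorphism, symmetric polynomials in the $\ell_j$ are central elements. We say that $M$ has *central character* $b$ if they act on $M$ by their values at $\ell=b$. Then $M^*$ has central character $(1-N-b_j)_j$.

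The polynomial $\prod_\nu(t-g_\nu)$, with $\nu$ running over the weights of $V$, has central coefficients. It annihilates $C_V$ on all finite-dimensional modules, and hence identically. Therefore, for $V=V_\lambda$, both $C_V$ and $C_{\mathbb C^N\otimes V}$ are invertible over $M^*$ provided that
$$
u+b_j+N-1-k\ne0\qquad(1\le j\le N,\ 0\le k\le\lambda_1). \tag{2.17}
$$

Let $W$ and $M'$ be arbitrary modules, and let $\mathsf R\colon V\otimes M'\to W\otimes M$ be linear. Its partial transpose is
$$
C\colon V\otimes M^*\to\operatorname{Hom}(M',W),\qquad C(v\otimes f)(m)=(1\otimes f)\,\mathsf R(v\otimes m).
$$
Both spaces carry two commuting actions of $\mathfrak{gl}_N$. Let $A,B$ be their matrices $\Omega$, and put $D=u-A-B$. Relation (2.7) for $\mathsf R$ becomes
$$
CD=DC,\qquad (u-B)\,C\,A=A\,C\,(u-B).
$$
Given the first equation, the second is equivalent to $CDA=ACD$.

By (2.15), $C_VD=C_{\mathbb C^N\otimes V}$. This operator commutes with $A$, because $A$ is a module endomorphism of $\mathbb C^N\otimes V$. Thus $R_V$ satisfies (2.7) for every $M$ and $u$.

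Conversely, assume (2.17) and write a solution as $C=\kappa C_V$. Then $\kappa$ intertwines $A+B$, and
$$
(\kappa A-A\kappa)\,C_{\mathbb C^N\otimes V}=0 .
$$
Hence $\kappa$ intertwines $A$ and $B$ separately. Transposing back gives the following.

**Theorem 4.** *Let $M$ have central character $b$, and assume (2.17). The solutions $\mathsf R\colon V_\lambda\otimes M'\to W\otimes M$ of (2.7) are exactly the operators $\iota\circ R_\lambda(u)$, where $\iota$ intertwines the actions of $\mathfrak{gl}_N$ on both factors separately.*

In particular, take the modules of polynomials in $z$ used in [7]. They have only scalar endomorphisms and contain $V_\lambda$ at most once. So, under (2.17), any R-operator defined on them preserves $V_\lambda\otimes M$ and acts there as a multiple of (2.12).

Finally, (2.14) and $n$ applications of (2.7) show that any solution $\mathsf R_{23}(u)$ of (2.7) satisfies
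$$
R_{\lambda,2}(v)R_{\lambda,3}(v+u)\,\mathsf R_{23}(u)=\mathsf R_{23}(u)\,R_{\lambda,3}(v+u)R_{\lambda,2}(v). \tag{2.18}
$$
Thus the reduced operators solve the YBE.

## 3 The quantum algebra and the modular double

### 3.1 Representations and a central series

Let $q\ne0$ be a complex number which is not a root of unity. Let $U=U_q(\mathfrak{gl}_N)$, with coproduct $\Delta$ and antipode $S$. Its constant universal R-matrix $\mathcal R$ has Cartan part $q^{\sum H_i\otimes H_i}$. With $V_0=\mathbb C^N$, define
$$
L^+=(\pi_{V_0}\otimes\mathrm{id})\mathcal R,\qquad
L^-=(\pi_{V_0}\otimes\mathrm{id})\mathcal R_{21}^{-1},\qquad
L(z)=L^+-zL^-,\qquad Q=(L^-)^{-1}L^+ .
$$
We use the following standard facts [19, 20].

- The matrices $L^\pm$ are oppositely triangular, with diagonal entries $q^{\pm H_i}$. Their entries generate $U$.
- One has $(\mathrm{id}\otimes S)\mathcal R^{-1}=\mathcal R$ and $(\mathrm{id}\otimes S)\mathcal R_{21}=\mathcal R_{21}^{-1}$.
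- The operator $Q$ equals $q^{2\ell_j}$ on $V_{\mu+\epsilon_j}\subset V_0\otimes V_\mu$.
- Symmetric polynomials in the $q^{2\ell_j}$ are central elements. They are generated by the quantum traces of powers of $Q$.
- The modules $V_\mu$ separate the elements of $U$.

Central characters are defined through these symmetric polynomials, as in Section 2.5.

We write $\sigma=P\mathcal R$ for the braiding and $\sigma_i$ for the braiding of factors $i,i+1$. It is defined on any pair of modules one of which is finite-dimensional with integral weights. On $V_0\otimes M$ we have $\sigma^2=Q$. On a triple product beginning with $V_0$, the operator $J=\sigma_1\sigma_2^2\sigma_1$ is $Q$ for the first factor and the product of the other two. It commutes with module maps on those two factors.

The role of the gamma factors is now played by the central power series
$$
\mathbf\Gamma(\zeta)=\exp\sum_{k\ge1}\frac{\zeta^k}{k(1-q^{2k})}\sum_jq^{2k\ell_j}. \tag{3.1}
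$$
For $|q|<1$ it equals $\prod_j(\zeta q^{2\ell_j};q^2)_\infty^{-1}$. Raising $\ell_j$ by one multiplies it by $1-\zeta q^{2\ell_j}$.

For a polynomial module $V$, put $G_V=(\pi_V\otimes\mathrm{id})(\Delta\mathbf\Gamma)\,(1\otimes\mathbf\Gamma)^{-1}$. The preceding facts give
$$
G_{V_0}=1-\zeta Q,\qquad G_{V_0\otimes V}=(G_V)_{23}\,(1-\zeta J). \tag{3.2}
$$
Hence $G_V$ is a polynomial in $\zeta$. It is compatible with module maps in $V$, and on $V_{\mu+\nu}\subset V\otimes V_\mu$ it equals
$$
\prod_{j=1}^N\prod_{k=0}^{\nu_j-1}\big(1-\zeta q^{2(\ell_j+k)}\big). \tag{3.3}
$$

### 3.2 The general R-operator, its reduction and fusion

Writing $\Delta\mathbf\Gamma=\sum\mathbf\Gamma'\otimes\mathbf\Gamma''$, we define
$$
\boxed{\ \mathrm R(\zeta)=(\mathrm{id}\otimes S)\big(\Delta\mathbf\Gamma(\zeta)\,\mathcal R^{-1}\big)
=\sum(\mathbf\Gamma'\otimes1)\,\mathcal R\,(1\otimes S\mathbf\Gamma'')\ } \tag{3.4}
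$$
as a formal power series in $\zeta$. Each coefficient is a finite sum, so it acts on any pair of highest weight modules or their contragredient duals. Here we fix $\log q$ to allow complex weights. The operator commutes with module maps in each factor, and therefore restricts to submodules.

On a polynomial module $V$ in the first space, it equals $R_V(\zeta)\,(1\otimes S\mathbf\Gamma(\zeta))$, where
$$
R_V(\zeta)=(\mathrm{id}\otimes S)\big(G_V\mathcal R^{-1}\big)\in\operatorname{End}V\otimes U[\zeta]. \tag{3.5}
$$
This is the reduction formula. It makes sense for every module $M$ in the second space. The simplest case is
$$
R_{V_0}(\zeta)=(\mathrm{id}\otimes S)(\mathcal R^{-1}-\zeta\mathcal R_{21})=L(\zeta).
$$

Let $U$ act on $M^*$ through $S$. The partial transpose of $R_V$ is then $G_V\mathcal R^{-1}$. Composing with the flip gives the module map
$$
k_V=G_V\,\sigma^{-1}\colon M^*\otimes V\to V\otimes M^*,\qquad k_{V_0}(\zeta)=\sigma^{-1}-\zeta\sigma .
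$$
By (3.2),
$$
k_{V_0\otimes V}=(k_V)_{23}(1-\zeta J)\,\sigma_1^{-1}=(k_V)_{23}\big(\sigma_1^{-1}-\zeta\sigma_1\sigma_2^2\big).
$$
Suppose $\lambda$ is obtained from $\mu$ by adding a box of content $c$. Then $\sigma_2^2=q^{2c}$ on $V_\lambda\subset V_0\otimes V_\mu$, and the last factor becomes $k_{V_0}(\zeta q^{2c})$. Transposing back and iterating, we find the fused product
$$
R_\lambda(\zeta)=L_n(\zeta q^{2c_n})\cdots L_1(\zeta q^{2c_1})\big|_{V_\lambda}. \tag{3.6}
$$
The copies of $V_0$ are numbered from right to left.

### 3.3 The RLL relation and uniqueness

Let $V$ be a polynomial module and $\zeta\neq0$. For a linear map $\mathsf R\colon V\otimes M'\to W\otimes M$, consider the relation
$$
L_1(z)L_2(z\zeta)\,\mathsf R=\mathsf R\,L_2(z\zeta)L_1(z)\quad\text{for all }z. \tag{3.7}
$$
Transpose as in Section 2.5 and compose with the flip. This gives $k\colon M^*\otimes V\to\operatorname{Hom}(M',W)$. We treat the target as $W\otimes M'^*$, which is legitimate because only braidings with $V_0$ will act on it.

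Since $PL(z)=\sigma-z\sigma^{-1}$, relation (3.7) becomes the following identity on $M^*\otimes V_0\otimes V$:
$$
(\sigma_1-z\sigma_1^{-1})\,k_{23}\,(\sigma_1^{-1}-z\zeta\sigma_1)
=(\sigma_2^{-1}-z\zeta\sigma_2)\,k_{12}\,(\sigma_2-z\sigma_2^{-1}).
$$
The coefficients of $z^0$ and $z^2$ give
$$
k_{12}=\sigma_2\sigma_1k_{23}\sigma_1^{-1}\sigma_2^{-1}=\sigma_2^{-1}\sigma_1^{-1}k_{23}\sigma_1\sigma_2 .
$$
These equations say that $k$ intertwines the entries of $L^\pm$, that is, $k$ is a module map. Using them to eliminate $k_{12}$ from the coefficient of $z$, we obtain
$$
\sigma_1^{-1}k_{23}(1-\zeta J)\,\sigma_1^{-1}=\sigma_1k_{23}(1-\zeta J)\,J^{-1}\sigma_1. \tag{3.8}
$$

Suppose that $k=\kappa k_V$ for a module map $\kappa$. By (3.2),
$$
k_{23}(1-\zeta J)=\kappa_{23}\,G_{V_0\otimes V}\,\sigma_2^{-1}.
$$
The braid relation gives $\sigma_2^{-1}J^{-1}\sigma_1=\sigma_1^{-2}\sigma_2^{-1}\sigma_1^{-1}$. Moreover, $G_{V_0\otimes V}$ commutes with the endomorphism $\sigma_1^2$ of $V_0\otimes V$. Thus (3.8) is equivalent to
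$$
\big(\sigma_1^{-2}\kappa_{23}-\kappa_{23}\sigma_1^{-2}\big)\,G_{V_0\otimes V}=0. \tag{3.9}
$$
The choice $\kappa=1$ solves this equation. So $R_V$ satisfies (3.7) for every module $M$.

Together with (3.6), this gives the YBE on $V_\lambda\otimes V_\mu\otimes M$, exactly as in (2.18). The factors $S\mathbf\Gamma$ are scalars on irreducible modules. Hence (3.4) satisfies (3.7) and the YBE on irreducible polynomial modules.

To pass to Verma modules, fix a power of the spectral parameters and a matrix element in Poincaré–Birkhoff–Witt bases. For two highest weights $\lambda,\mu$, this matrix element of (3.4) is $q^{(\lambda,\mu)}$ times a Laurent polynomial in $q^{\lambda_i},q^{\mu_i}$. In any fixed degree, a Verma module agrees with $V_\lambda$ when $\lambda$ is a partition with all $\lambda_i-\lambda_{i+1}$ large. The corresponding points $(q^{\lambda_i})_i$ are Zariski dense. Both identities therefore hold for all highest weights. The same argument applies to contragredient Verma modules, and the identities pass to subquotients.

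**Theorem 5.** *On highest weight modules of $U_q(\mathfrak{gl}_N)$ and their contragredient duals, the series (3.4) satisfies (3.7) and*
$$
\mathrm R_{12}(\zeta)\,\mathrm R_{13}(\zeta\eta)\,\mathrm R_{23}(\eta)=\mathrm R_{23}(\eta)\,\mathrm R_{13}(\zeta\eta)\,\mathrm R_{12}(\zeta).
$$
*Its restriction to $V_\lambda$ in the first space is a scalar series times the polynomial (3.5), which equals the fused product (3.6). The partial transpose of (3.5) is $G_V\mathcal R^{-1}$, and $G_V$ has the spectral decomposition (3.3).*

We turn to uniqueness. Let $V=V_\lambda$, let $M$ have central character $b$, and assume
$$
\zeta\ne0,\qquad \zeta\ne q^{2(b_j+N-1-k)}\qquad(1\le j\le N,\ 0\le k\le\lambda_1). \tag{3.10}
$$
By (3.3) and the argument of Section 2.5, $G_V$ and $G_{V_0\otimes V}$ are invertible over $M^*$. Every solution therefore has the form $k=\kappa k_V$. By (3.9), $\kappa$ intertwines the entries of $Q$ acting on $V$ and on $W$.

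The factorization $Q=(L^-)^{-1}L^+$ is a Gauss decomposition with diagonal part $q^{2H_i}$. Gauss elimination expresses its three factors through the entries of $Q$ and the inverses of the pivots. So $\kappa$ intertwines $q^{2H_i}$ and both unitriangular factors.

Suppose that no $q^{H_i}$ has an eigenvalue in $-q^{\mathbb Z}$ on $W$. Applying $\kappa$ to weight vectors of $V$, we see that it also intertwines $q^{H_i}$. It thus intertwines the whole action of $U$ on the first factor. Since it intertwines the coproduct of $L^\pm$, it intertwines the action on the second factor as well.

**Theorem 6.** *Let $M$ have central character $b$, assume (3.10), and suppose that no $q^{H_i}$ has an eigenvalue in $-q^{\mathbb Z}$ on $W$. The solutions $\mathsf R\colon V_\lambda\otimes M'\to W\otimes M$ of (3.7) are exactly the operators $\iota\circ R_\lambda(\zeta)$, where $\iota$ intertwines the actions of $U$ on both factors separately.*

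### 3.4 Finite-dimensional solutions for the modular double

Let $q=e^{i\pi\tau}$ and $\tilde q=e^{i\pi/\tau}$, with $\tau\notin\mathbb Q$. Tildes mark objects of $\widetilde U=U_{\tilde q}(\mathfrak{gl}_N)$. For two spaces $X,Y$ graded by integral weights, let $\Sigma_{XY}$ act by $(-1)^{(\nu,\nu')}$ on a product of vectors of weights $\nu,\nu'$.

We define the modular double as the algebra generated by $U$ and $\widetilde U$ with the relations
$$
\Sigma_{0\tilde0}\,L_0^{\epsilon}\,\widetilde L_{\tilde0}^{\epsilon'}=\widetilde L_{\tilde0}^{\epsilon'}\,L_0^{\epsilon}\,\Sigma_{0\tilde0},\qquad \epsilon,\epsilon'=\pm. \tag{3.11}
$$
Here $0$ and $\tilde0$ label the two auxiliary spaces. For $N=2$, these are the commutation and anticommutation rules used in [1]; see [21] for Faddeev's double and its higher-rank versions.

Put $V=V_\lambda$ and $\widetilde V=\widetilde V_{\tilde\lambda}$. The space $\mathbf V=V\otimes\widetilde V$ is a module over the double, with L-operators
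$$
L_{0V}\,\Sigma_{0\widetilde V},\qquad \Sigma_{\tilde0V}\,\widetilde L_{\tilde0\widetilde V}.
$$
Relations (3.11) hold because L-operators conserve weight. For $N=2$ we obtain the two-index family of dimensions $(n+1)(m+1)$.

Let $M$ be any module over the double, and abbreviate $R=R_\lambda(\zeta)$ and $\widetilde R=\widetilde R_{\tilde\lambda}(\tilde\zeta)$. Applying (3.11) to each factor of (3.6) gives
$$
\Sigma_{0\widetilde V}L_{0M}\widetilde R=\widetilde R\,L_{0M}\Sigma_{0\widetilde V},\qquad
\Sigma_{\tilde0V}\widetilde L_{\tilde0M}R=R\,\widetilde L_{\tilde0M}\Sigma_{\tilde0V}. \tag{3.12}
$$

Consider an operator $\mathsf R=TR$ on $\mathbf V\otimes M$, where $T$ acts on $\widetilde V\otimes M$. Since $R$ satisfies (3.7), the RLL relation for $U$ holds whenever
$$
\Sigma_{0\widetilde V}L_{0M}\,T=T\,L_{0M}\Sigma_{0\widetilde V}. \tag{3.13}
$$
By the second identity in (3.12), the RLL relation for $\widetilde U$ is equivalent to
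$$
\big(\widetilde L_{\tilde0\widetilde V}\widetilde L_{\tilde0M}\,T-T\,\widetilde L_{\tilde0M}\widetilde L_{\tilde0\widetilde V}\big)R=0. \tag{3.14}
$$
The spectral arguments are those of (3.7). The choice $T=\widetilde R$ satisfies both (3.13) and (3.14).

Conversely, let $\mathsf R$ be any operator on $\mathbf V\otimes M$ satisfying both RLL relations. Suppose that $M$ has central characters for both algebras, and that (3.10) and its tilded version hold. Weight conservation gives
$$
L_{0V}\Sigma_{0\widetilde V}=\Sigma_{V\widetilde V}\Sigma_{0\widetilde V}L_{0V}\Sigma_{V\widetilde V}.
$$
Hence $\mathsf R\Sigma_{V\widetilde V}$ solves (3.7) as a map $V\otimes M'\to V\otimes M''$. Here $M'$ and $M''$ are the space $\widetilde V\otimes M$ with L-operators $L_{0M}\Sigma_{0\widetilde V}$ and $\Sigma_{0\widetilde V}L_{0M}$, respectively.

The module $M''$ has the same matrix $Q$ as $M$, and so the same central character. By (3.6), the operator $R_\lambda$ on $V\otimes M'$ is $R\Sigma_{V\widetilde V}$. Theorem 6 therefore gives $\mathsf R=TR$, with $T$ satisfying (3.13).

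The partial transpose of $R$ is injective, so the images of the entries of $R$ span $M$. We may thus cancel $R$ from the right of any operator that acts trivially on $V$. Doing so in (3.14), and applying Theorem 6 to $\widetilde U$, we get $T=T_0\widetilde R$, where $T_0\in\operatorname{End}M$ commutes with $\widetilde U$. Finally, (3.12) and (3.13) give $[L_{0M},T_0]\widetilde R=0$. Cancelling $\widetilde R$ in the same way shows that $T_0$ commutes with $U$.

**Theorem 7.** *For all $N$, all partitions $\lambda,\tilde\lambda$ with at most $N$ parts, and every module $M$ over the modular double, the operator*
$$
\widetilde R_{\tilde\lambda}(\tilde\zeta)\,R_\lambda(\zeta), \tag{3.15}
$$
*with factors given by (3.5), satisfies both RLL relations on $\mathbf V\otimes M$. If $M$ has central characters and (3.10) holds for both algebras, every solution on $\mathbf V\otimes M$ is (3.15) composed with an endomorphism of the module $M$.*

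Both factors of (3.15) are fused products. The argument for (2.18) therefore shows that these operators solve the YBE on $\mathbf V\otimes\mathbf V'\otimes M$.

## References

1. D. Chicherin, S. E. Derkachov, V. P. Spiridonov, From principal series to finite-dimensional solutions of the Yang–Baxter equation, *SIGMA* **12** (2016), 028; arXiv:1411.7595.
2. D. Chicherin, S. E. Derkachov, V. P. Spiridonov, New elliptic solutions of the Yang–Baxter equation, *Comm. Math. Phys.* **345** (2016).
3. D. Chicherin, S. Derkachov, Matrix factorization for solutions of the Yang–Baxter equation, arXiv:1502.07923.
4. D. Chicherin, V. P. Spiridonov, The hyperbolic modular double and the Yang–Baxter equation, arXiv:1511.00131.
5. Y. Bülbül, I. Gahramanov, A. M. Yetkin, R. Yumuşak, Lens hyperbolic modular double, arXiv:2511.06400.
6. S. E. Derkachov, A. N. Manashov, R-matrix and Baxter Q-operators for the noncompact $\mathrm{SL}(N,\mathbb C)$ invariant spin chain, *SIGMA* **2** (2006), 084; nlin/0612003.
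7. S. E. Derkachov, A. N. Manashov, Factorization of R-matrix and Baxter Q-operators for generic $sl(N)$ spin chains, arXiv:0809.2050.
8. P. Valinevich, S. Derkachov, D. Karakhanyan, R. Kirschner, Factorization of the R-matrix for the quantum algebra $U_q(sl_3)$, *J. Math. Sci.* **151** (2008).
9. P. P. Kulish, N. Yu. Reshetikhin, E. K. Sklyanin, Yang–Baxter equation and representation theory I, *Lett. Math. Phys.* **5** (1981).
10. I. V. Cherednik, Special bases of irreducible representations of a degenerate affine Hecke algebra, *Funct. Anal. Appl.* **20** (1986).
11. G. Bosnjak, V. V. Mangazeev, Construction of R-matrices for symmetric tensor representations related to $U_q(\widehat{sl}_n)$, arXiv:1607.07968.
12. R. Frassek, T. Łukowski, C. Meneghelli, M. Staudacher, Baxter operators and Hamiltonians for "nearly all" integrable closed $\mathfrak{gl}(n)$ spin chains, arXiv:1112.3600.
13. A. Okounkov, Young basis, Wick formula, and higher Capelli identities, q-alg/9602027; M. Nazarov, Yangians and Capelli identities, q-alg/9601027; A. Molev, A remark on the higher Capelli identities, q-alg/9603007.
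14. N. Jing, M. Liu, A. Molev, The $q$-immanants and higher quantum Capelli identities, arXiv:2408.09855.
15. S. Khoroshkin, M. Nazarov, Yangians and Mickelsson algebras I, *Transform. Groups* **11** (2006).
16. R. Godement, H. Jacquet, *Zeta Functions of Simple Algebras*, Lecture Notes in Math. 260, Springer, 1972; H. Jacquet, Principal L-functions of the linear group, *Proc. Sympos. Pure Math.* **33**, part 2 (1979).
17. G. Schiffmann, Intégrales d'entrelacement et fonctions de Whittaker, *Bull. Soc. Math. France* **99** (1971); A. W. Knapp, E. M. Stein, Intertwining operators for semisimple groups II, *Invent. Math.* **60** (1980).
18. F. Shahidi, On certain L-functions, *Amer. J. Math.* **103** (1981).
19. N. Yu. Reshetikhin, L. A. Takhtadzhyan, L. D. Faddeev, Quantization of Lie groups and Lie algebras, *Leningrad Math. J.* **1** (1990).
20. A. Klimyk, K. Schmüdgen, *Quantum Groups and Their Representations*, Springer, 1997; J. C. Jantzen, *Lectures on Quantum Groups*, Amer. Math. Soc., 1996.
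21. L. D. Faddeev, Modular double of a quantum group, math/9912078; I. B. Frenkel, I. C. H. Ip, Positive representations of split real quantum groups and future perspectives, *Int. Math. Res. Not.* (2014).
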